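\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sss}{S^2\times S^2}
\newcommand{\sst}{S^2\widetilde{\times}S^2}
\newcommand{\cptwo}{\C\textup{P}^2}
\newcommand{\cpone}{\C\textup{P}^1}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Arf}{Arf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Isotopy of knotted surfaces in $4$-manifolds by internal and external stabilization}
\author{Claude}
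\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim proved that rim surgery, twist rim surgery and annulus rim surgery, under the conditions known to preserve the fundamental group of the complement, are undone up to pairwise diffeomorphism by one connected sum with $\sst$. We show that they are undone up to smooth isotopy, and that either of $\sss$ and $\sst$ may be used. For twist rim surgery the group need not be cyclic. The proof gives a general comparison between two kinds of stabilization: if the peripheral subgroup of a surface is generated by a meridian, then $n$ trivial $1$-handles can always be traded for $n$ bundle summands. This fails without the hypothesis. We also prove a stabilization theorem for knot surgery along an arbitrary torus that needs no spin assumption.
\end{abstract}
\maketitle

\section{Introduction}

A smoothly embedded surface $\Sigma$ in a $4$-manifold $X$ can be stabilized in two ways. An `external stabilization' replaces $X$ by $X\cs B$, where $B$ is $\sss$ or the twisted bundle $\sst$ and the sum is formed away from $\Sigma$. An `internal stabilization' keeps $X$ and replaces $\Sigma$ by $\Sigma\cs T^2$, its connected sum with a small unknotted torus. Exotic surfaces tend to become smoothly isotopic under either operation, and the problem is to count the stabilizations that are needed.

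Many exotic surfaces come from the knot surgery of Fintushel and Stern~\cite{FS98}, in the form of rim surgery~\cite{FS97}, twist rim surgery~\cite{Kim06,KR2} or annulus rim surgery~\cite{Fin}. Kim~\cite{Kim} studied these constructions in a simply-connected closed $X$, under the conditions known to preserve the `surface knot group' $\pi_1(X-\Sigma)$. She proved that each of them is undone, up to pairwise diffeomorphism, by one external stabilization with $\sst$. She also treated knot surgery along an arbitrary torus when $X$ is spin and the group remains cyclic.

Later work has addressed the finer relation of smooth isotopy. Auckly, Kim, Melvin, Ruberman and Schwartz~\cite{AKMRS} showed that homologous surfaces of equal genus with simply-connected complements are isotopic after one external stabilization, with $\sss$ if they are ordinary and with $\sst$ if they are characteristic. Malech~\cite{Mal} obtained isotopy for the three constructions above when the surface knot group is cyclic, and in some further examples. In his theorems the available bundle depends on choices made in the construction. Galvin, Orson and Powell~\cite{GOP} proved for many $X$ that topologically isotopic surfaces are smoothly isotopic after some number of external stabilizations. By Hayden, Kang and Mukherjee~\cite{HKM}, one is not always enough if $X$ has boundary.

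On the internal side, Baykur and Sunukjian~\cite{BS16} showed that a single stabilization suffices for a long list of examples. Auckly~\cite{Auc23} found embeddings that are related by one external stabilization but need many internal ones, and asked whether the reverse can happen~\cite[Question 1.10]{Auc23}. The closest result is~\cite[Theorem A]{Mal}. It converts one internal stabilization into an external one, but requires that the two surfaces agree near a loop and that the given isotopy preserve a neighborhood of that loop. This leaves two questions.

\begin{question}\label{Q}\
\begin{enumerate}
\item Are the surfaces in Kim's theorems on rim, twist rim and annulus rim surgery isotopic after one external stabilization, whatever the surface knot group, and with a bundle chosen in advance?
\item If two surfaces are isotopic after $n$ internal stabilizations, are they isotopic after $n$ external ones?
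\end{enumerate}
\end{question}

We show that the answer to (1) is yes (Theorems~\ref{T:B} and~\ref{T:C}). The answer to (2) is yes, for either bundle and with no condition on the isotopy, whenever the peripheral subgroup is generated by a meridian (Theorem~\ref{T:A}). This covers all spheres and disks, and all surfaces with cyclic group in simply-connected manifolds. It also settles a question of Malech about nullhomologous tori. In general the answer to (2) is no (Theorem~\ref{T:D}). Finally, Theorem~\ref{T:E} deals with knot surgery along an arbitrary torus in a manifold that need not be spin.

Here is the idea. Two surfaces that agree after an internal stabilization are compressions of one surface along two disks. Compressions along disks that meet in a single boundary point are isotopic. As in~\cite{AKMRS}, one bundle summand supplies a dual sphere, with which Norman's trick~\cite{Nor} removes all interior intersections at once. The new step is to reduce the boundary intersections to one, without stabilizing and without changing the compressed surface. We do this by a surgery of curves in the manner of Lickorish~\cite{Lic}. Each surgery offers two curves differing by a Dehn twist, and one of the two always bounds a correctly framed disk.

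\section{Main Theorems}\label{S:main}

Everything is smooth. The $4$-manifold $X$ is compact, connected and oriented, possibly with boundary. Unless stated otherwise, surfaces are compact, connected, oriented and properly embedded, and are regarded as submanifolds. The letter $B$ stands for either of the bundles $\sss$ and $\sst$.

\begin{definition}
Two surfaces in $X$ are \emph{isotopic}, written $\Sigma\simeq\Sigma'$, if an ambient isotopy fixing $\p X$ carries one to the other.
\end{definition}

Whether $\Sigma\simeq\Sigma'$ in $X\cs B$ does not depend on where the sum is formed, because $X-(\Sigma\cup\Sigma')$ is connected. The track of an isotopy of a surface misses some small ball, so surfaces isotopic in $X$ remain isotopic in $X\cs B$.

\begin{definition}
A connected subsurface $S$ of $\Sigma$, possibly all of $\Sigma$, is \emph{meridional} if the fundamental group of the normal circle bundle over $S$ has image in $\pi_1(X-\Sigma)$ generated by a meridian.
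\end{definition}

In that case every simple closed curve in $S$ has a pushoff that is nullhomotopic in $X-\Sigma$, since any pushoff can be corrected by a power of the meridian. Spheres and disks are always meridional. So is every surface whose group is generated by a meridian.

\begin{thm}\label{T:A}
Let $\Sigma$ and $\Sigma'$ be surfaces in $X$, with $\Sigma$ meridional. If $\Sigma\cs nT^2\simeq\Sigma'\cs nT^2$ in $X$, then $\Sigma\simeq\Sigma'$ in $X\cs B_1\cs\cdots\cs B_n$ for every choice of bundles $B_1,\dots,B_n\in\{\sss,\sst\}$.
\end{thm}

A closed surface is \emph{unknotted} if it is isotopic to a standard surface in a $4$-ball. Such a surface is meridional, so we obtain the following.

\begin{corollary}
If $\Sigma\cs T^2$ is unknotted in $X$, then $\Sigma$ is unknotted in $X\cs(\sss)$ and in $X\cs(\sst)$.
\end{corollary}

The exotic nullhomologous tori of Hoffman and Sunukjian~\cite{HS} satisfy this hypothesis by~\cite[Section 3.6]{BS16}; see also~\cite{Mal}. Malech showed that one of the two bundles unknots them, and asked whether $\sss$ always does~\cite[Question A]{Mal}. The corollary shows that it does.

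For twist rim surgery only a neighborhood of the surgery curve has to be meridional. We write $\Sigma_K(m)$ for the result of $m$-twist rim surgery with a knot $K$. The constructions are recalled in Section~\ref{S:constr}.

\begin{thm}\label{T:B}
Let $\alpha\subset\Sigma$ be a simple closed curve with a pushoff that is nullhomotopic in $X-\Sigma$. Let $d$ be the order of a meridian in $\pi_1(X-\Sigma)$, with $d=0$ if the order is infinite. If $\gcd(m,d)=1$, then for every knot $K$ the surface $\Sigma_K(m)$ obtained by surgery along $\alpha$ is isotopic to $\Sigma$ both in $X\cs(\sss)$ and in $X\cs(\sst)$.
\end{thm}

Ordinary rim surgery is the case $m=0$, $d=1$, and $m=\pm1$ is allowed for every group. Thus Theorem~\ref{T:B} strengthens~\cite[Theorems A and C]{Kim}. In particular it applies to the exotic surfaces with dihedral groups, and with arbitrary finitely presented groups, constructed in~\cite{KR2}. The next theorem strengthens~\cite[Theorem B]{Kim} in the same way.

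\begin{thm}\label{T:C}
Let $\Sigma_K$ be obtained from $\Sigma$ by annulus rim surgery, and suppose that each of $\pi_1(X-\Sigma)$ and $\pi_1(X-\Sigma_K)$ is generated by a meridian. Then $\Sigma_K$ is isotopic to $\Sigma$ both in $X\cs(\sss)$ and in $X\cs(\sst)$.
\end{thm}

For conditions under which annulus rim surgery preserves a cyclic group, see~\cite{Fin} and~\cite[Proposition 3.3]{KR1}.

The following example shows that the hypothesis of Theorem~\ref{T:A} cannot be dropped. It also shows that the passage from pairwise diffeomorphism to isotopy is not automatic, even for rim surgery. Let $U$ denote the unknot.

\begin{thm}\label{T:D}
For a knot $K$, consider the torus $\Sigma_K=(S^1\times K)\cs\cpone$ in $X=(S^1\times S^3)\cs\cptwo$.
\begin{enumerate}
\item $\Sigma_K\cs T^2\simeq\Sigma_U\cs T^2$ in $X$.
\item $(X\cs B,\Sigma_K)$ is pairwise diffeomorphic to $(X\cs B,\Sigma_U)$ for both bundles $B$.
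\item If $\Arf(K)=1$, then $\Sigma_K$ and $\Sigma_U$ are not isotopic in $X\cs n(\sss)$ for any $n$.
\end{enumerate}
\end{thm}

By~\cite[Theorem A]{GOP}, the tori in (3) are not topologically isotopic either.

Now let $T\subset X-\Sigma$ be any torus with trivial normal bundle. Knot surgery replaces $\nu(T)$ by $S^1\times E(K)$, where $E(K)$ is the knot exterior, by a gluing $\varphi$ that takes the meridian of $T$ to the longitude $\lambda_K$. We identify $S^1\times\p E(K)$ with $T^3$ by the basis $[S^1],\mu_K,\lambda_K$, so that one gluing serves for all knots. The result is a pair $(X_K,\Sigma_K)$. The ambient manifold may change, so we ask only for a diffeomorphism.

\begin{thm}\label{T:E}\
\begin{enumerate}
\item Suppose that, for some $a\in\Z$, the curve on $\p\nu(T)$ glued to $\mu_K+a[S^1]$ is nullhomotopic in $X-\Sigma-\operatorname{int}\nu(T)$. Then for every $K$ and both bundles $B$, the pairs $(X_K\cs B,\Sigma_K)$ and $(X\cs B,\Sigma)$ are diffeomorphic.
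\item Suppose that $K=K_0,K_1,\dots,K_r=U$ is a sequence of crossing changes such that $\pi_1(E(K_i))$ has cyclic image in $\pi_1(X_{K_i}-\Sigma_{K_i})$ for each $i$. Then the same conclusion holds for $B=\sst$.
\end{enumerate}
\end{thm}

\begin{remark}
The proof of~\cite[Theorem E]{Kim} uses that the surface knot group is cyclic at every stage of an unknotting sequence. Under that hypothesis, part (2) removes the assumption that $X$ is spin. We do not know whether it suffices to assume the condition for $K$ alone. So we do not settle~\cite[Question 1.1]{Kim} for surgeries that preserve the group only for special knots.
\end{remark}

\section{Knot surgery constructions and $1$-handles}\label{S:constr}

\subsection{Bands and $1$-handles}
A \emph{$1$-handle} $h$ on a surface $P$ is an embedded $I\times D^2$ that meets $P$ exactly in $\p I\times D^2$. Replacing these two disks by $I\times\p D^2$ gives a surface $P+h$. We always require that $P+h$ inherit the orientation of $P$. The \emph{core} of $h$ is $I\times\{0\}$, and its \emph{cocore} is $\{\frac12\}\times D^2$. The next lemma is the argument of Baykur and Sunukjian~\cite[Section 3]{BS16}. We include it because we need to know where the isotopy is supported.

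\begin{lemma}\label{L:band}
Let $P$ be a possibly disconnected surface meeting $S^1\times B^3\subset X$ in $S^1\times t$, where $t$ is an oriented tangle. Let $\beta_0,\beta_1$ be bands in $B^3$ attached to $t$ compatibly with its orientation. Assume that they agree near their ends, and that their cores are homotopic in $B^3-t$ relative to neighborhoods of the ends. Let $t_i$ be the result of surgery on $t$ along $\beta_i$, and let $\Sigma_i$ be obtained from $P$ by replacing $S^1\times t$ with $S^1\times t_i$. Write $S^1$ as a union of two arcs $J\cup J'$.

Then $h_i=J'\times\beta_i$ is a $1$-handle on $\Sigma_i$, with cocore $J'\times(\text{core of }\beta_i)$, and $\Sigma_0+h_0\simeq\Sigma_1+h_1$ by an isotopy supported in $S^1\times B^3$.
\end{lemma}

\begin{proof}
The set $k_i=J\times\beta_i$ is a $1$-handle on $P$. We have $P+k_i=\Sigma_i+h_i$, since both meet $S^1\times B^3$ in
\[
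(J\times t_i)\cup(\p J\times\beta_i)\cup(J'\times t).
\]
The cores of $k_0$ and $k_1$ are homotopic, and hence isotopic, arcs in a $4$-manifold. A handle with a given core and given ends is determined up to isotopy by a field of oriented $2$-planes in the normal bundle of the core. This is a path in $S^2$ with fixed endpoints, so it is unique up to homotopy. Thus $P+k_0\simeq P+k_1$.
\end{proof}

The lemma applies whenever $t_0$ and $t_1$ differ by a crossing change. Take $t$ to be the oriented smoothing of the crossing, and $\beta_0,\beta_1$ to be the two half-twisted bands that restore the crossing with either sign. These bands have the same core.

\subsection{Twist rim surgery and the surface knot group}\label{S:twist}
Let $\alpha$ be as in Theorem~\ref{T:B}. Identify a neighborhood of $\alpha$ with $S^1\times B^3$, so that it meets $\Sigma$ in $S^1\times I$ with $I$ a diameter. Choose the identification so that the circles $S^1\times\{x\}$ with $x\notin I$ are nullhomotopic in $X-\Sigma$. Let $K_+\subset B^3$ be the arc obtained by tying $K$ in $I$, and let $R_\theta$ be rotation about $I$ through the angle $\theta$. The surface $\Sigma_K(m)$ of~\cite{Kim06} is obtained by replacing $S^1\times I$ with $\{(\theta,R_{m\theta}x): x\in K_+\}$. Note that $\Sigma_U(m)=\Sigma$.

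From now on we reparametrize the neighborhood by $(\theta,x)\mapsto(\theta,R_{m\theta}x)$. Then $\Sigma_K(m)$ meets it in $S^1\times K_+$. The class $s$ of a circle $S^1\times\{x\}$ in $S^1\times(\p B^3-\p I)$ now equals $\mu^{\pm m}$ in $\pi_1(X-\Sigma)$, where $\mu$ is the meridian. The following computation is essentially~\cite[Propositions 2.3 and 2.4]{KR2}.

\begin{proposition}\label{P:group}
If $\gcd(m,d)=1$, then for every $K$ the image of $\pi_1(S^1\times(B^3-K_+))$ in $\pi_1(X-\Sigma_K(m))$ is generated by $\mu$.
\end{proposition}

\begin{proof}
In $\pi_1(X-\Sigma)$ we have $s=\mu^{\pm m}$, and also $\mu=s^k$ for some $k$, because $\gcd(m,d)=1$. The space $X-\Sigma$ deformation retracts to its part outside $S^1\times\operatorname{int}B^3$, which lies in $X-\Sigma_K(m)$. So both relations hold in $\pi_1(X-\Sigma_K(m))$. The group $\pi_1(S^1\times(B^3-K_+))$ is generated by the central element $s$ and the conjugates of $\mu$. In the image $\mu=s^k$ is central and $s$ is a power of $\mu$, and the claim follows.
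\end{proof}

\subsection{Annulus rim surgery}\label{S:annulus}
Suppose that $\Sigma$ meets some $S^1\times B^3\subset X$ in $S^1\times f$, where $f$ consists of the two long edges of a trivial band running across $B^3$. We assume that the edges are oriented as part of the boundary of the band. Finashin's surgery~\cite{Fin} ties the knot $K$ in the band without changing its framing. This replaces $S^1\times f$ by $S^1\times f_K$ and gives a surface $\Sigma_K$.

Cut out a middle portion of the band containing the place where the knot is tied. The edges of the two remaining pieces form a tangle $t$ that does not depend on $K$. Both $f$ and $f_K$ arise from $t$ by band surgery, and the two bands differ only inside a ball disjoint from $t$. So Lemma~\ref{L:band} gives $1$-handles with
\begin{equation}\label{E:annulus}
\Sigma+h_0\simeq\Sigma_K+h_1.
\end{equation}

\section{Basic Construction}\label{S:basic}

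Throughout this section $G$ is a surface in $X$.

\subsection{Membranes and compressions}
A \emph{membrane} on $G$ is an embedded disk $D\subset\operatorname{int}X$ with $D\cap G=\p D$, whose inward normal along $\p D$ is nowhere tangent to $G$. An \emph{immersed membrane} may also have transverse double points in its interior. The normal direction to $\p D$ in $G$ gives a section of the normal bundle of $D$ over $\p D$. We write $e(D)$ for the relative Euler number. It is additive under tubing to a sphere. Inserting a local kink changes it by $\pm2$, and both signs can be realized.

A \emph{compressing disk} is a membrane with $e(D)=0$. It has arbitrarily small neighborhoods
\[
N=\{(z,w,u)\in\C\times\R\times\R:\ |z|^2+w^2\le4,\ |u|\le2\}
\]
in which $D=\{|z|\le1,\ w=u=0\}$ and $G\cap N=\{|z|=1,\ w=0\}$. The \emph{compression} $G_D$ is obtained by replacing the part of $G\cap N$ where $|u|\le1$ with the two disks $\{|z|\le1,\ w=0,\ u=\pm1\}$. Thus $G=G_D+h$ for a $1$-handle $h$ with cocore $D$. The spheres
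\[
L_u=\{|z|^2+w^2=4\}\times\{u\}
\]
are pairwise disjoint, have trivial normal bundles, and miss $G\cup D$.

The complex $G\cup h=G_D\cup h$ collapses both to $G\cup D$ and to the union of $G_D$ with an arc. Hence
\begin{equation}\label{E:pi}
\pi_1(X-G_D)\cong\pi_1(X-(G\cup D))\twoheadrightarrow\pi_1(X-G).
\end{equation}
The kernel is normally generated by a meridian of $D$. In $\pi_1(X-G_D)$ this meridian is $\mu_+\mu_-^{-1}$, where $\mu_\pm$ are oriented meridians of $G_D$ at the two ends of $h$, joined along the core. We call $D$ \emph{neutral} if its meridian is nullhomotopic in $X-(G\cup D)$, that is, if \eqref{E:pi} is an isomorphism.

We recall Norman's trick~\cite{Nor}. Let $E$ be an immersed membrane, and let $L\subset X-G$ be an embedded sphere with trivial normal bundle that meets $E$ transversely in one point. Suppose that the interior of $E$ crosses a sheet $Z$ transversely, where $Z$ belongs to $E$ or to another membrane disjoint from $L$. Tubing $Z$ to a parallel copy of $L$, along an arc in $\operatorname{int}E$, removes the intersection point. It does not change the boundary or the Euler number of the membrane containing $Z$. With disjoint arcs and distinct copies of $L$, we can remove all such points without creating new ones. The change takes place near $L$ and the arcs, and the arcs can be chosen to avoid any other given finite subset of $E$.

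\subsection{Dual disks}
Two membranes are \emph{dual} if their boundaries meet transversely in one point, they leave $G$ in different normal directions at that point, and they have no other point in common. Suppose that $E$ is dual to a compressing disk $D$. After rotating $E$ about $G$ near the common point and choosing $N$ suitably, we may assume that
\begin{equation}\label{E:strip}
E\cap N=\{z=1,\ w\ge0\}.
\end{equation}
Then each $L_u$ meets $E$ transversely in one point.

\begin{lemma}\label{L:cancel}
If $D$ and $D^*$ are dual compressing disks, then both are neutral, $G_D\simeq G_{D^*}$, and $G\simeq G_D\cs T^2$.
\end{lemma}

\begin{proof}
A sphere $L_u$ for either disk misses $G$ and meets the other disk once. So both disks are neutral.

Rotate one disk near the common point until the two leave $G$ in opposite directions. Let $P\subset G$ be a punctured torus neighborhood of $\p D\cup\p D^*$. There is a nonzero normal field over $P$ that points into $D$ along $\p D$ and away from $D^*$ along $\p D^*$. Use it to thicken $P$ to $P\times[-1,1]$. Since $e(D)=e(D^*)=0$, the disks thicken to $3$-dimensional $2$-handles attached to opposite sides of $P\times[-1,1]$. The union is a $3$-ball $Q$ with $Q\cap G=P$, and $P$ is a standard punctured torus in $Q$. This gives $G\simeq G_D\cs T^2$. Either compression turns $P$ into a properly embedded disk in $Q$ with boundary $\p P$, and any two such disks are isotopic relative to the boundary.
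\end{proof}

The next lemma is a variant of Boyle's criterion~\cite{Boy} for a $1$-handle to be trivial, in which we keep track of the dual curve. Write $\tau_b$ for the Dehn twist along a curve $b$.

\begin{lemma}\label{L:dual}
Let $D$ be a neutral compressing disk with boundary $b$. Let $y\subset G$ be a simple closed curve that meets $b$ transversely once and has a pushoff that is nullhomotopic in $X-G$. Let $\eta=\pm1$. Then one of the curves $y$ and $\tau_b^{\eta}(y)$ bounds a compressing disk dual to $D$, and the other bounds a membrane dual to $D$ with Euler number $1$.
\end{lemma}

\begin{proof}
Join $y$ to its pushoff by a thin annulus that leaves $G$ in the direction $\p_w$ near $y\cap b$. Since $D$ is neutral, the pushoff is nullhomotopic in $X-(G\cup D)$. The annulus and a generic nullhomotopy form an immersed membrane $E$ with boundary $y$ and with interior disjoint from $D$. Choose $N$ small enough that \eqref{E:strip} holds.

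Let $\chi(u)$ increase from $0$ for $u\le-1$ to $2\pi$ for $u\ge1$. Let $\rho(w)\in[0,1]$ equal $1$ near $w=0$ and vanish for $w\ge1$. Replace the strip \eqref{E:strip} by the graph
\[
z=1+\rho(w)\bigl(e^{\pm i\chi(u)}-1\bigr),\qquad w\ge0 .
\]
The graph is embedded, agrees with the strip near $\p N$, and meets $\{w=0\}$ only along its boundary. For the appropriate sign we obtain an immersed membrane $E'$ with boundary $\tau_b^\eta(y)$ and with interior disjoint from $D$. The normal bundles of the strip and of the graph are both identified with the $z$-plane. The section given by $G$ is the constant $i$ for the strip, and is $ie^{\pm i\chi(u)}$ for the graph. Hence $e(E')$ and $e(E)$ differ by one.

Insert kinks outside $N$ so that one of $e(E),e(E')$ becomes $0$ and the other becomes $1$. Each of $E$ and $E'$ meets the sphere $L_0$ transversely once, and $L_0$ misses $G\cup D$. Norman's trick therefore makes each of them embedded, keeping its Euler number and keeping its interior disjoint from $D$.
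\end{proof}

\subsection{Surgery of curves}
The following lemma does not require the curves to be in minimal position.

\begin{lemma}\label{L:curves}
Let $b$ and $c$ be nonseparating simple closed curves in the interior of a compact connected oriented surface $S$, meeting transversely in $n\ge2$ points. Then there are simple closed curves $y_1,y_2\subset S$ with the following properties.
\begin{enumerate}
\item Each $y_j$ meets $b$ transversely once, and $y_2$ is isotopic to $\tau_b^{\eta}(y_1)$ for some $\eta=\pm1$.
\item Each $y_j$ meets $c$ transversely, in at least one and at most $n-1$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the $n$ components of $b-c$ \emph{segments}, and the components of $S-(b\cup c)$ \emph{regions}. Orient $b$, so that it has a left and a right side. Every region abuts some segment, since every arc of $c-b$ ends on $b$.

We claim that some region abuts $b$ from both sides. Otherwise each region is either a left region or a right region, and both kinds occur. Two regions adjacent along an arc of $c-b$ abut $b$ from the same side at an end of that arc, so they are of the same kind. The two kinds then disconnect $S-b$, a contradiction.

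Let $R$ be a region that abuts $b$ from both sides. If $R$ abutted only one segment $\sigma$, then $R\cup\sigma$ would be open and closed in $S-c$. This is impossible, because $S-c$ is connected and there is another segment. Therefore we can find \emph{distinct} segments $\sigma$ and $\sigma'$ such that $R$ abuts $\sigma$ from the left and $\sigma'$ from the right. Join these sides by an embedded arc $y_0$ through $R$.

The endpoints of $y_0$ divide $b$ into arcs $b_1$ and $b_2$, and each contains a point of $c$ because $\sigma\ne\sigma'$. Let $y_j$ be $y_0\cup b_j$, perturbed to cross $b$ once. It meets $c$ in $|b_j\cap c|$ points, which gives (2). The curves $y_1,y_2$ agree outside an annulus around $b$. They cross this annulus in arcs that differ by one full turn, which gives (1).
\end{proof}

\subsection{Adding a sphere bundle}
This is the only place in the proofs of Theorems~\ref{T:A}--\ref{T:C} where $X$ is changed.

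\begin{lemma}\label{L:bundle}
Let $D,D^*$ be dual compressing disks. Let $D_1$ be a compressing disk, and let $E$ be a membrane dual to $D_1$ such that $\p E$ meets $\p D$ transversely in one point. Let $B=\sss$ if $e(E)$ is even, and $B=\sst$ if $e(E)$ is odd. Then $G_D\simeq G_{D_1}$ in $X\cs B$.
\end{lemma}

\begin{proof}
Move $D$ and $D^*$ by a small ambient isotopy preserving $G$, so that each is in general position with respect to $E$. That is, the boundaries are transverse in $G$, the normal directions differ at common boundary points, and the interiors meet transversely in finitely many points. Form $X\cs B$ away from $G$ and the four disks. The bundle $B$ has a section $\sigma$ with $\sigma\cdot\sigma=-e(E)$. Let $L$ be a fiber.

Tube $E$ to $\sigma$ along an arc that otherwise misses all the surfaces present. The result $E'$ is a compressing disk dual to $D_1$. The sphere $L$ has trivial normal bundle, meets $E'$ once, and misses $G\cup D\cup D^*$. Use Norman's trick to remove the interior intersections of $D$ with $E'$, by tubing $D$ to copies of $L$ along arcs in $\operatorname{int}E'$ that avoid $E'\cap D^*$. This gives a compressing disk $D'$ that is dual to $E'$ and is still dual to $D^*$.

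Consecutive disks in the sequence $D,D^*,D',E',D_1$ are now dual. Lemma~\ref{L:cancel}, applied in $X\cs B$, gives
\[
G_D\simeq G_{D^*}\simeq G_{D'}\simeq G_{E'}\simeq G_{D_1}.\qedhere
\]
\end{proof}

\section{$1$-stable isotopy of knotted surfaces}

Theorems~\ref{T:A},~\ref{T:B} and~\ref{T:C} all follow from one statement.

\begin{theorem}\label{T:key}
Let $G\subset X$ be a surface and $S\subset G$ a compact meridional subsurface. Let $D_0$ and $D_1$ be neutral compressing disks whose boundaries are nonseparating curves in the interior of $S$. Then $G_{D_0}\simeq G_{D_1}$ in $X\cs B$ for both bundles $B$.
\end{theorem}

\begin{proof}
Every simple closed curve in $S$ has a nullhomotopic pushoff, so Lemma~\ref{L:dual} applies to all the curves below.

Let $\mathcal C$ be the set of nonseparating simple closed curves in the interior of $S$ that bound a neutral compressing disk $D$ with $G_D\simeq G_{D_0}$ in $X$. It contains $\p D_0$. It is closed under isotopy in $S$, since an isotopy of curves extends to an ambient isotopy preserving $G$. Lemmas~\ref{L:dual} and~\ref{L:cancel} give the following property.
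\begin{itemize}
\item[$(*)$] If $b\in\mathcal C$, if $y\subset S$ meets $b$ transversely once, and if $\eta=\pm1$, then at least one of $y$ and $\tau_b^\eta(y)$ belongs to $\mathcal C$.
\end{itemize}

Fix $B$. Since $\p D_1$ does not separate $S$, some curve in $S$ meets it once. By Lemma~\ref{L:dual} there is a membrane $E$ dual to $D_1$, with boundary $c\subset S$, such that $e(E)=0$ if $B=\sss$ and $e(E)=1$ if $B=\sst$. The curve $c$ does not separate $S$.

Since $S$ is connected, an isotopy of $\p D_0$ gives a member of $\mathcal C$ that is transverse to $c$ and meets it. Among all such members choose $b$ with $n=|b\cap c|$ least. If $n\ge2$, then by $(*)$ one of the two curves of Lemma~\ref{L:curves} lies in $\mathcal C$, contrary to the choice of $b$. Hence $n=1$.

Let $D$ be a neutral compressing disk with boundary $b$ and $G_D\simeq G_{D_0}$. By Lemma~\ref{L:dual} it has a dual compressing disk $D^*$. Lemma~\ref{L:bundle} now gives $G_{D_0}\simeq G_D\simeq G_{D_1}$ in $X\cs B$.
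\end{proof}

\subsection{Internal stabilization}

\begin{proof}[Proof of Theorem~\ref{T:A}]
First let $n=1$, and put $G=\Sigma\cs T^2$. The torus summand has dual compressing disks $D_0,D_0^*$, with $G_{D_0}\simeq\Sigma$. The given isotopy carries the corresponding disks of $\Sigma'\cs T^2$ to dual compressing disks $D_1,D_1^*$ for $G$, with $G_{D_1}\simeq\Sigma'$. Both $D_0$ and $D_1$ have nonseparating boundary, and both are neutral by Lemma~\ref{L:cancel}.

The fundamental group of the normal circle bundle of $G$ is generated by the meridian, by pushoffs of $\p D_0$ and $\p D_0^*$, and by pushoffs of loops in $\Sigma$ away from the summand. The pushoffs of $\p D_0$ and $\p D_0^*$ can be chosen to bound disks in $X-G$. The others are powers of the meridian in $\pi_1(X-\Sigma)$, and hence in $\pi_1(X-G)$ by \eqref{E:pi}. So $G$ is meridional, and Theorem~\ref{T:key} applies with $S=G$.

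For general $n$, the same argument shows that $\Sigma\cs(n-1)T^2$ is meridional. By the case $n=1$, it is isotopic to $\Sigma'\cs(n-1)T^2$ in $X\cs B_1$. An external stabilization does not change the surface knot group, so $\Sigma$ is still meridional in $X\cs B_1$. The theorem follows by induction.
\end{proof}

\subsection{Rim surgery and twist rim surgery}

\begin{proof}[Proof of Theorem~\ref{T:B}]
Crossing changes and isotopies turn $K_+$ into $I$. So it suffices to show that $\Sigma_K(m)\simeq\Sigma_{K'}(m)$ in $X\cs B$ whenever $K_+$ and $K'_+$ differ by one crossing change.

Let $V=S^1\times B^3$ be the neighborhood of Section~\ref{S:twist}. Lemma~\ref{L:band} gives $1$-handles $h_0,h_1\subset V$ and an isotopy, supported in $V$, from $\Sigma_{K'}(m)+h_1$ to $G=\Sigma_K(m)+h_0$. Let $D_0$ be the cocore of $h_0$, and let $D_1$ be the image of the cocore of $h_1$. Then $G_{D_0}\simeq\Sigma_K(m)$ and $G_{D_1}\simeq\Sigma_{K'}(m)$. The subsurface $S=G\cap V$ is an annulus with one handle, and neither $\p D_0$ nor $\p D_1$ separates it.

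The meridians $\mu_\pm$ at the ends of $h_0$ are conjugate in $\pi_1(V-\Sigma_K(m))$. By Proposition~\ref{P:group} this group has abelian image in $\pi_1(X-\Sigma_K(m))$, so $\mu_+\mu_-^{-1}$ is trivial there and $D_0$ is neutral. The same argument with $K'$ shows that $D_1$ is neutral. By \eqref{E:pi}, applied in $V$ and in $X$, the image of $\pi_1(V-G)$ in $\pi_1(X-G)$ is a quotient of the image in Proposition~\ref{P:group}. It is therefore generated by the meridian, and $S$ is meridional. Now apply Theorem~\ref{T:key}.
\end{proof}

\subsection{Annulus rim surgery}

\begin{proof}[Proof of Theorem~\ref{T:C}]
By \eqref{E:annulus}, the surface $G=\Sigma+h_0$ has compressing disks $D_0,D_1$ with $G_{D_0}\simeq\Sigma$ and $G_{D_1}\simeq\Sigma_K$. Their boundaries do not separate $G$, because the compressions are connected. Both disks are neutral, because both compressions have abelian groups. By \eqref{E:pi}, the group $\pi_1(X-G)$ is generated by a meridian. So Theorem~\ref{T:key} applies with $S=G$.
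\end{proof}

\subsection{A torus that is not meridional}
We use Robertello's theorem~\cite{Rob}. Let $M$ be a compact simply-connected oriented $4$-manifold with boundary $S^3$. If a knot $K\subset\p M$ bounds a smooth disk in $M$ representing a characteristic class $\xi$, then
\begin{equation}\label{E:rob}
\Arf(K)\equiv\tfrac18\bigl(\xi\cdot\xi-\operatorname{sign}(M)\bigr)\pmod2.
\end{equation}
The resulting obstruction is in the spirit of Stong's concordance invariant for spheres; see~\cite{KM}.

\begin{proof}[Proof of Theorem~\ref{T:D}]
Tie all knots in a fixed ball $B^3\subset S^3$. Form all connected sums away from $S^1\times B^3$ and from $Y=\{\mathrm{pt}\}\times S^3$. A second line in $\cptwo$ shows that the meridian of $\Sigma_K$ is nullhomotopic in $X-\Sigma_K$, by a homotopy missing $S^1\times\operatorname{int}B^3$.

(1) Suppose that $K$ and $K'$ differ by a crossing change. Lemma~\ref{L:band} gives $\Sigma_K+h_0\simeq\Sigma_{K'}+h_1$. Put $G=\Sigma_K+h_0$. Since meridians are trivial, the cocore of $h_0$ is neutral and $\pi_1(X-G)\cong\pi_1(X)$. For $\theta\in\operatorname{int}J'$, the surface $G$ meets $\{\theta\}\times B^3$ in the smoothed tangle. The closed component of this tangle meets the boundary of the cocore once and is nullhomotopic in $X$. Lemmas~\ref{L:dual} and~\ref{L:cancel} give $G\simeq\Sigma_K\cs T^2$. In the same way $\Sigma_{K'}+h_1\simeq\Sigma_{K'}\cs T^2$. Now use an unknotting sequence.

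(2) The pair $(X,\Sigma_K)$ is obtained from $(X,\Sigma_U)$ by knot surgery along a rim torus in $S^1\times B^3$, with $\mu_K$ glued to a meridian of the surface~\cite{FS97}. So Theorem~\ref{T:E}(1), proved in the next section, applies with $a=0$.

(3) Suppose that a diffeomorphism $f$ of $X\cs n(\sss)$ is isotopic to the identity and takes $\Sigma_K$ to $\Sigma_U$. Let $\widetilde X$ be the universal cover, in which the tori lift to cylinders $\widetilde\Sigma_K$ and $\widetilde\Sigma_U$. Let $Y_j$, $j\in\Z$, be the lifts of $Y$, and let $X_j^-$ and $X_j^+$ be the two sides of $Y_j$. The block $V_j$ between $Y_j$ and $Y_{j+1}$ is a twice punctured $\cptwo\cs n(\sss)$, and $H_2(\widetilde X)=\bigoplus_jH_2(V_j)$.

Lifting the isotopy gives a lift $\tilde f$ that moves points a bounded distance and acts trivially on homology. Choose $k>0$ so large that $\tilde f(Y_0)$ lies in the interior of $X_k^-$. Let $M'=\tilde f(X_0^+)\cap X_k^-$ be the compact region between $\tilde f(Y_0)$ and $Y_k$. Cutting along $3$-spheres splits $\pi_1$ as a free product and $H_2$ as a direct sum. So $M'$ is simply connected, and as subgroups of $H_2(\widetilde X)$ we have
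\[
H_2(M')=\tilde f_*H_2(X_0^+)\cap H_2(X_k^-)=\bigoplus_{0\le j<k}H_2(V_j).
\]
In particular $\operatorname{sign}(M')=k$.

The surface $A=M'\cap\widetilde\Sigma_U$ is an annulus. It joins a copy of $K$ in $\tilde f(Y_0)$ to the unknot in $Y_k$. Its intersection number with a class in $H_2(M')$ is that of $\widetilde\Sigma_U$. Hence $A$ represents, up to sign, the sum $\xi$ of the classes of the lines in $V_0,\dots,V_{k-1}$. This class is characteristic and $\xi\cdot\xi=k$. Cap off $Y_k$ with a $4$-ball containing a trivial disk. Then \eqref{E:rob} gives $\Arf(K)=0$.
\end{proof}

\section{Stabilization for knot surgery along an arbitrary torus}

Let $W$ be the exterior of $\Sigma$, and put $W_0=W-\operatorname{int}\nu(T)$ and $W_K=W_0\cup_\varphi(S^1\times E(K))$. Then $W_U\cong W$. All diffeomorphisms in this section are the identity on $\p W$, so they extend to diffeomorphisms of pairs. The method goes back to Auckly~\cite{Auc03} and Akbulut~\cite{Akb}. We use it in the form given by Baykur and Sunukjian~\cite{BS13}, which also underlies~\cite{Kim}. The use of twists on three strands is due to Tange~\cite{Tan}.

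\begin{lemma}[cf.~\cite{BS13}]\label{L:round}
Let $Y'$ be obtained from a $3$-manifold $Y$ by surgery on a framed knot $c$, and let $c'\subset Y'$ be the dual framed knot. Then surgery on $\{\mathrm{pt}\}\times c\subset S^1\times Y$ and surgery on $\{\mathrm{pt}\}\times c'\subset S^1\times Y'$, with the product framings, give manifolds that are diffeomorphic relative to the boundary.
\end{lemma}

\begin{proof}
The product of $S^1$ with the trace of the surgery is a cobordism from $S^1\times Y$ to $S^1\times Y'$. Decomposing $S^1$ into a $0$-handle and a $1$-handle gives it one $2$-handle and one $3$-handle. The $2$-handle is attached along $c$, and the dual of the $3$-handle is attached along $c'$. The level between the handles is the result of both surgeries.
\end{proof}

Let $c$ be a framed circle in an oriented $4$-manifold, bounding a map of a compact oriented surface $P$. The \emph{parity} of $c$ relative to $P$ is the relative normal Euler number, modulo $2$, of an immersed representative of $P$ that leaves $c$ along the first framing vector. Equivalently, it is $1+\langle w_2,[P]\rangle$, where $w_2$ is taken relative to the trivialization given by the tangent vector and the framing. So it depends only on the relative homology class of $P$. If $P$ is a disk, then surgery on $c$ is connected sum with $\sss$ when the parity is even, and with $\sst$ when it is odd; see~\cite[Section 5.2]{GS}. For a circle in $\{\mathrm{pt}\}\times E(K)$, the parity relative to a Seifert surface in $E(K)$ is its framing coefficient modulo $2$.

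\begin{proof}[Proof of Theorem~\ref{T:E}(2)]
The change from $K_i$ to $K_{i+1}$ is $\pm1$ surgery on a crossing circle $c$ that has linking number zero with $K_i$. Tubing the crossing disk along the knot gives a punctured torus $P\subset E(K_i)$ with boundary $c$. The parity of $c$ relative to $P$ is odd.

The image of $\pi_1(P)$ in $\pi_1(W_{K_i})$ is cyclic, and every homomorphism from $\Z^2$ to a cyclic group kills a primitive vector. So some nonseparating simple closed curve on $P$ is nullhomotopic in $W_{K_i}$. Cut $P$ along this curve and insert two opposite copies of a nullhomotopy. We obtain a map of a disk homologous to $P$. Hence surgery on $c$ gives $W_{K_i}\cs(\sst)$.

The dual circle is a $\mp1$-framed crossing circle for $K_{i+1}$, so surgery on it gives $W_{K_{i+1}}\cs(\sst)$ in the same way. Lemma~\ref{L:round} identifies the two manifolds. Now let $i$ run through the sequence.
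\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:E}(1)]
Choose a smooth map $\phi\colon E(K)\to S^1$ whose restriction to the boundary is the meridional coordinate. The diffeomorphism $(\theta,x)\mapsto(\theta-a\phi(x),x)$ of $S^1\times E(K)$ takes $\mu_K+a[S^1]$ to $\mu_K$, and fixes $[S^1]$ and $\lambda_K$. Its restriction to the boundary does not depend on $K$. After composing $\varphi$ with it, we may therefore assume that $a=0$. Then $\pi_1(E(K))$ has trivial image in $\pi_1(W_K)$ for every $K$, and part (2) gives the result for $\sst$.

It remains to treat $\sss$. Fix a nullhomotopy $\Delta$ of $\mu_K$ in $W_0$. Let $p$ be the parity of the $0$-framed meridian relative to $\Delta$. It does not depend on $K$.

\smallskip
\emph{Case $p=0$.} Let $c$ be a $0$-framed meridian of $K$ in the interior of $E(K)$. Surgery on $c$ turns $W_K$ into $W_K\cs(\sss)$. Let $Y_K$ be the result of the $3$-dimensional surgery on $c\subset E(K)$, and let $c'_K$ be the dual circle. Then $Y_K$ is the exterior of a knot in $S^1\times S^2$ that meets a sphere $\{\mathrm{pt}\}\times S^2$ once. By the light bulb trick it is a solid torus, in which $\mu_K$ bounds a disk. So there is a diffeomorphism $Y_K\to Y_U$ that is the identity on the boundary.

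The circle $c'_K$ generates $\pi_1(Y_K)=\Z$, because $H_1(Y_K)/[c'_K]\cong H_1(E(K))/[c]=0$. Hence $c'_K$ and $c'_U$ become isotopic in $S^1\times Y_U$. To compare their framings, give $Y_K$ the spin structure that agrees with that of $S^3$ away from $c$. It exists because the surgery coefficient is even. Its restriction to the boundary does not depend on $K$ and determines it, so the diffeomorphism preserves it. The framed circle $c'_K$ is isotopic to a $0$-framed meridian of $c$, and therefore inherits the bounding spin structure for every $K$. Thus the framings agree in $S^1\times Y_U$. Applying Lemma~\ref{L:round} to $K$ and to $U$ gives $W_K\cs(\sss)\cong W_U\cs(\sss)$.

\smallskip
\emph{Case $p=1$.} For $n\in\Z$, let $W(K,n)$ be defined like $W_K$, but with $\lambda_K+n\mu_K$ in place of $\lambda_K$ in the gluing. Let $c\subset E(K)$ be a $\pm1$-framed circle bounding a disk in $S^3$ that meets $K$ transversely in an odd number $q$ of points. Capping the punctures of this disk with copies of $\Delta$ gives a nullhomotopy of $c$ in $W(K,n)$. The parity relative to it is $1+qp$, which is even.

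The $3$-dimensional surgery on $c$ puts a full twist in $q$ strands of $K$, giving a knot $K'$. It preserves the meridian and changes the longitude by $\mp\operatorname{lk}(c,K)^2$ meridians. The dual circle is a circle of the same kind for $K'$. Lemma~\ref{L:round} therefore gives
\[
W(K,n)\cs(\sss)\cong W(K',n')\cs(\sss),\qquad n'=n\mp\operatorname{lk}(c,K)^2 .
\]
By a theorem of Ohyama~\cite{Ohy}, every knot can be changed into the unknot by finitely many full twists on three strands; see also~\cite[Section 3.2]{Tan}. Moves with $q=3$ thus lead from $W(K,0)$ to some $W(U,n)$. Moves with $q=1$ preserve the knot and change $n$ by $\pm1$, so they lead on to $W(U,0)\cong W$.
\end{proof}

\end{document}
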